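\documentclass[10pt]{amsart}
\usepackage{fullpage, amsthm, amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ppn}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\title{A short proof of scattering for bounded radial solutions \\ of energy--subcritical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodriguez proved that in dimensions $4$ and $5$, a radial solution of the focusing or defocusing wave equation with critical regularity $1/2 \leq s_p < 1$ is global and scatters, provided its critical norm stays bounded. We give a short proof, which works in every dimension $d \geq 3$. It uses no profile decomposition, perturbation theory, minimal counterexample or double Duhamel argument. We take one weak limit of rescalings of the given solution. Integration along radial characteristics shows that the limit has finite energy, and a virial identity and a convexity argument show that it vanishes.
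\end{abstract}

\maketitle

\section{Introduction}

We study real--valued solutions of the Cauchy problem
\begin{align}\label{nlw}
\left\{
\begin{array}{l}
\partial_t^2 u - \Delta u + \mu |u|^{p-1} u = 0, \quad (t,x) \in \R \times \R^d, \\
\vec u(0) = (u_0,u_1) \in \HH^{s_p},
\end{array}
\right.
\end{align}
where $\vec u = (u, \partial_t u)$, $\HH^\sigma = \dot H^\sigma \times \dot H^{\sigma-1}$ and $s_p = \frac d2 - \frac{2}{p-1}$. The sign is $\mu = 1$ (\emph{defocusing}) or $\mu = -1$ (\emph{focusing}). The equation and the $\HH^{s_p}$ norm are invariant under the scaling $u \mapsto \lambda^{\frac{2}{p-1}} u(\lambda t, \lambda x)$. We work in the \emph{energy--subcritical} range $1/2 \leq s_p < 1$, where the formally conserved energy
\begin{align*}
E(\vec u) = \int \frac12 |\partial_t u|^2 + \frac12 |\nabla u|^2 + \frac{\mu}{p+1} |u|^{p+1} \, dx
\end{align*}
need not be finite.

In this range \eqref{nlw} has a unique solution on a maximal interval $I_{\max}(u) = (T_-,T_+)$, and small solutions scatter \cite{LS}. Large focusing solutions can blow up like the ODE $u'' = u^p$, with unbounded critical norm. Solutions whose critical norm stays bounded are said to be of \emph{type II}. When $s_p = 1$ they need not scatter, since the focusing equation then has stationary solutions in $\dot H^1$.

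For $d = 3$, radial type II solutions were shown to scatter by Shen \cite{Sh1} when $1/2 < s_p < 1$ and by Dodson and Lawrie \cite{DL} when $s_p = 1/2$. See \cite{DY} for a refinement and \cite{DLMM} for nonradial defocusing solutions. Dimensions $4$ and $5$ were settled by Rodriguez \cite{Ro}. For $\mu = 1$, Dodson \cite{D1,D2} has since obtained radial scattering theorems that need no a priori bound. These use the coercivity of the conformal energy, which fails for $\mu = -1$.

Our purpose is to give a short proof of the following statement. Its cases $d = 4,5$ are the main theorem of \cite{Ro}.

\begin{thm}\label{main}
Let $d \geq 3$, $1/2 \leq s_p < 1$ and $\mu \in \{\pm 1\}$. Let $u$ be a radial solution of \eqref{nlw} such that
\begin{align}\label{bound}
A := \sup_{t \in I_{\max}(u)} \| \vec u(t) \|_{\HH^{s_p}} < \infty.
\end{align}
Then $I_{\max}(u) = \R$, and there are radial solutions $v_L^\pm$ of the free wave equation with
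\begin{align*}
\lim_{t \to \pm \infty} \| \vec u(t) - \vec v_L^\pm(t) \|_{\HH^{s_p}} = 0.
\end{align*}
\end{thm}

The proof in \cite{Ro} uses the method of Kenig and Merle \cite{KM08}. Profile decompositions and perturbation theory produce a minimal counterexample whose trajectory is precompact up to scaling. Four double Duhamel arguments, three of them with frequency envelopes, raise its regularity to $\HH^1$ and, in the soliton--like case, beyond $\HH^1$. The soliton--like case is then excluded by a virial identity, and the remaining case by a blow--up theorem of Killip, Stovall and Visan \cite{KSV}.

We do not use precompact trajectories. Our argument has three steps.
\begin{enumerate}
\item Each null derivative $(\partial_t \pm \partial_r)(r^{\frac{d-1}{2}} u)$ agrees with that of a free wave, up to an error of size $R^{s_p-1}$ in $L^2(r > R)$. This holds for \emph{every} radial type II solution, by one integration along characteristics.
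\item If $u$ does not scatter, we rescale it where it concentrates and take a weak limit $U \neq 0$. The free waves disappear in the limit, so $U$ has finite energy away from the origin. The same characteristic formula shows that the energy near the origin is finite too.
\item The multiplier $x \cdot \nabla U + \frac{d}{p+1} U$ cancels the nonlinear term for both signs. It shows that $\vec U(t) \to 0$ in $\HH^1$ along a sequence of times. Convexity of an $L^2$ norm then forces $U = 0$.
\end{enumerate}
Only linear estimates, the fractional chain rule and the local Cauchy theory are quoted.

Several ingredients come from earlier work. Rescaling to obtain a solution on a half--line with nonpositive energy is the strategy of Merle and Rapha\"el \cite{MR} for the Schr\"odinger equation, and of \cite{KSV} for finite time blow--up of finite energy waves. Weak limits of general type II solutions are studied in \cite{DKM}, and the definition of radiation as a weak limit appears in \cite{Tao}. Integration along radial characteristics is used for related purposes in \cite{KM11,Sh1,Sh2}. The decay of the nonlinearity outside a cone and the time averaging of a truncated virial identity are used as in \cite{DL,Ro}. Proposition \ref{zero} below follows from \cite[Theorem 3.1]{KSV}; we prove it directly by a variant of Levine's convexity method \cite{Le}. What we add is the observation in steps (1) and (2), which replaces both the minimal counterexample and the regularity theory, and a form of step (3) that needs no compactness.

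Section 2 collects the standard tools. Steps (1) and (2) occupy Section 3, and step (3) occupies Section 4.

\section{Preliminaries}

We write $s = s_p$, $r = |x|$, $F(u) = |u|^{p-1}u$, $\Box = \partial_t^2 - \Delta$, $|D| = \sqrt{-\Delta}$ and $\Omega_R = \{ R < |x| < 2R \}$. A \emph{free wave} is a solution of $\Box v = 0$ with data in $\HH^s$. We fix the exponents
\begin{align*}
a = \frac{2}{p-1} = \frac d2 - s, \qquad \ell = \frac da, \qquad q = \frac{d+1}{a}, \qquad m = \frac{2d}{2a-1}.
\end{align*}
Then $ap = a+2$, $\ell > 2$, $q > \max(2,p)$, $\frac{2d}{d-2} \leq m < \infty$, and $\dot H^s \hookrightarrow L^\ell$. Constants may depend on $d$, $p$ and, from Section 3 on, the number $A$ in \eqref{bound}.

\subsection{Harmonic analysis}

We use the radial Sobolev embedding in the following form.

\begin{lem}\label{sob}
Let $2 \leq b < \infty$. Restriction to $\Omega_1$ is a compact map from the radial subspace of $\dot H^s$ to $L^b(\Omega_1)$. Moreover, for radial $f$,
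\begin{align}\label{radsob}
\left( \int_0^\infty |r^a f|^b \frac{dr}{r} \right)^{2/b} \leq \sum_{R \in 2^\Z} \left( \int_R^{2R} |r^a f|^b \frac{dr}{r} \right)^{2/b} \lesssim_b \| f \|_{\dot H^s}^2.
\end{align}
\end{lem}

\begin{proof}
A radial function in $H^s(\Omega_1)$ is an $H^s$ function of $r \in (1,2)$, and $H^s(1,2)$ embeds compactly in $L^b(1,2)$ because $s \geq 1/2$. This gives the first claim. By scaling, it also bounds the term of index $R$ by a constant times
\begin{align*}
\int_{\Omega_R} \frac{|f|^2}{|x|^{2s}} \, dx + \int_{\Omega_R} \int_{\Omega_R} \frac{|f(x) - f(y)|^2}{|x-y|^{d+2s}} \, dx \, dy.
\end{align*}
Summing and using Hardy's inequality in $\dot H^s$ gives the second inequality in \eqref{radsob}. The first holds because $b \geq 2$.
\end{proof}

For $f \in \dot H^s \cap \dot H^1$, the H\"older and Sobolev inequalities give
\begin{align}\label{pot}
\| F(f) \|_{\dot H^{-1}} \lesssim \| F(f) \|_{L^{\frac{2d}{d+2}}} \lesssim \| f \|_{\dot H^s}^{p-1} \| \nabla f \|_{L^2}, \qquad \int |f|^{p+1} \, dx \lesssim \| f \|_{\dot H^s}^{p-1} \| \nabla f \|_{L^2}^2.
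\end{align}

For a time interval $J$, let
\begin{align*}
S(J) = L^q(J \times \R^d), \qquad W(J) = L^{\frac{2(d+1)}{d-1}}(J \times \R^d), \qquad N(J) = L^{\frac{2(d+1)}{d+3}}(J \times \R^d) = W(J)^*.
\end{align*}
We quote the Strichartz estimates \cite{KT,LS} and the fractional chain rule \cite{CW}.

\begin{ppn}
Let $\sigma \in \{s,1\}$, $t_0 \in J$ and $\Box u = g$ on $J \times \R^d$. Then
\begin{align}\label{str}
\sup_{t \in J} \| \vec u(t) \|_{\HH^\sigma} + \| |D|^{\sigma - \frac12} u \|_{W(J)} + \| |D|^{\sigma - \frac32} \partial_t u \|_{W(J)} \lesssim \| \vec u(t_0) \|_{\HH^\sigma} + \| |D|^{\sigma - \frac12} g \|_{N(J)},
\end{align}
and $\vec u \in C(J;\HH^\sigma)$ if the right side is finite. When $\sigma = s$, the right side also controls $\| u \|_{S(J)}$. Furthermore,
\begin{align}\label{chain}
\| |D|^{\sigma - \frac12} F(u) \|_{N(J)} \lesssim \| u \|_{S(J)}^{p-1} \| |D|^{\sigma - \frac12} u \|_{W(J)}.
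\end{align}
\end{ppn}

We also quote two estimates that are $L^2$ in time.

\begin{ppn}\label{L2}
Every radial free wave $v$ satisfies
\begin{align*}
\| v \|_{L^2_t L^m_x(\R \times \R^d)} + \| |x|^{-s-\frac12} v \|_{L^2(\R \times \R^d)} \lesssim \| \vec v(0) \|_{\HH^s}.
\end{align*}
\end{ppn}

The first bound is the radial Strichartz estimate \cite[Theorem 1.3]{St}. Its hypotheses, $m > \frac{2(d-1)}{d-2}$ and $\frac12 + \frac dm = \frac d2 - s$, hold here. The second is the generalized Morawetz estimate, valid for $0 < s < \frac{d-1}{2}$; see \cite{FW}.

\subsection{Local well--posedness}

Our notion of solution is that of \cite{Ro}.

\begin{defn}
A solution on an interval $I$ is a function $u$ with $\vec u \in C(I;\HH^s)$ that satisfies the Duhamel formula for \eqref{nlw}, and such that $\| u \|_{S(J)}$ and $\| |D|^{s - \frac12} u \|_{W(J)}$ are finite for every compact $J \subset I$.
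\end{defn}

The next proposition is the standard consequence of \eqref{str} and \eqref{chain}. See \cite{LS}, or \cite[Proposition 2.5]{KSV} and its proof, in which the sign $\mu$ plays no role.

\begin{ppn}\label{lwp}
Data in $\HH^s$ determine a unique maximal solution $u$, which is radial if the data are. Suppose that $t_0 \in J$, that $J$ is compact, and that the free wave $v$ with $\vec v(t_0) = \vec u(t_0)$ satisfies $\| v \|_{S(J)} + \| |D|^{s-\frac12} v \|_{W(J)} \leq \eta$ with $\eta$ small. Then on $J$ the Picard iterates starting from $v$ have $S(J)$ norm $O(\eta)$ and converge to $u$ in $L^1_{\mathrm{loc}}$. Finally, if $\| u \|_{S([0,T_+))} < \infty$, then $T_+ = \infty$ and $u$ scatters as $t \to +\infty$.
\end{ppn}

Persistence of finite energy is also standard, and we recall the argument.

\begin{lem}\label{persist}
If $u$ is a solution on $I$ and $\vec u(t_0) \in \HH^1$ for some $t_0 \in I$, then $\vec u \in C(I;\HH^1)$ and $E(\vec u(t))$ is constant.
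\end{lem}

\begin{proof}
It suffices to work on an interval $J$ as in Proposition \ref{lwp}, since its length can be chosen uniformly for $t_0$ in a compact subset of $I$. By \eqref{str} and \eqref{chain} with $\sigma = 1$, the Picard iterates are bounded in the norm $\| |D|^{1/2} \cdot \|_{W(J)}$. Hence $|D|^{1/2} u \in W(J)$, and the same two estimates give $\vec u \in C(J;\HH^1)$ and $|D|^{-1/2} \partial_t u \in W(J)$.

If $P$ is a smooth cutoff to frequencies $|\xi| \lesssim M$, then
\begin{align*}
\frac{d}{dt} E(P \vec u) = \mu \left\la |D|^{\frac12} \big( F(Pu) - PF(u) \big), |D|^{-\frac12} P \partial_t u \right\ra.
\end{align*}
As $M \to \infty$, the first factor is bounded in $N(J)$ by \eqref{chain} and tends weakly to $0$, while the second converges strongly in $W(J)$. Integrating in time, we see that the energy is constant.
\end{proof}

Finally, set
\begin{align*}
\| u \|_{X(J)} = \| u \|_{S(J)} + \| |D|^{s-\frac12} u \|_{W(J)} + \| u \|_{L^2_t L^m_x(J \times \R^d)} + \| |x|^{-s-\frac12} u \|_{L^2(J \times \R^d)}.
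\end{align*}
The time exponent of $N(J)$ is less than $2$. So, by Proposition \ref{L2} and the Christ--Kiselev lemma \cite{CK}, the last two norms may be added to the left side of \eqref{str} when $\sigma = s$ and $u$ is radial. With \eqref{chain}, this shows that every radial solution satisfies
\begin{align}\label{X}
\| u \|_{X(J)} \leq C_0 \| \vec u(t_0) \|_{\HH^s} + C_0 \| u \|_{S(J)}^{p-1} \| |D|^{s-\frac12} u \|_{W(J)}, \qquad t_0 \in J.
\end{align}
In particular, $\| u \|_{X(J)}$ is finite when $J$ is compact.

\section{Higher Regularity for a Rescaled Limit}

Let $k = \frac{d-1}{2}$. For a radial function $\phi$ with $\vec \phi \in C(I;\HH^s)$, define
\begin{align*}
L_\pm \phi = (\partial_t \pm \partial_r)(r^k \phi).
\end{align*}
These are distributions in $r \in (0,\infty)$ that depend continuously on $t$. Norms on intervals of $r$ are taken with respect to $dr$. This section proves two propositions. The first constructs the limit.

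\begin{ppn}\label{limit}
Let $u$ be as in Theorem \ref{main}, and suppose that $\| u \|_{S([0,T_+))} = \infty$. Then there is a radial solution $U$ on $[0,\infty)$ with $U(0) \neq 0$ such that, for all $t \geq 0$ and $R > 0$,
\begin{gather}
\| \vec U(t) \|_{\HH^s} \leq A, \qquad \| U \|_{X([t,t+1])} \lesssim 1, \label{U1} \\
\| L_\pm U(t) \|_{L^2(R,\infty)} \lesssim R^{s-1}. \label{U2}
\end{gather}
\end{ppn}

The second shows that the limit has finite energy. From now on we write
\begin{align*}
e(t) = \int |\nabla_{t,x} U(t)|^2 \, dx.
\end{align*}

\begin{ppn}\label{energy}
Let $U$ be a radial solution on $[0,\infty)$ satisfying \eqref{U1} and \eqref{U2}. Then $\vec U \in C([0,\infty);\HH^1)$, $|U| \lesssim r^{-a}$, and
\begin{align}
\int_{|x| > R} |\nabla_{t,x} U(t)|^2 + \frac{|U(t)|^2}{|x|^2} + |U(t)|^{p+1} \, dx &\lesssim R^{2s-2} && (t \geq 0, \ R > 0), \label{tail} \\
\int_j^{j+1} e(t) \, dt &\lesssim 1 && (j \geq 1). \label{avg}
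\end{align}
\end{ppn}

\subsection{Integration along characteristics}

For $r > 0$ we have
\begin{align}\label{G}
(\partial_t \mp \partial_r) L_\pm \phi = G := r^k \Box \phi - k(k-1) r^{k-2} \phi.
\end{align}
In our applications $G \in L^\infty_t L^2_r(R,\infty)$ for every $R > 0$. Hence, whenever $\tau \geq 0$ and $t, t \mp \tau \in I$,
\begin{align}\label{char}
L_\pm \phi(t,r) = L_\pm \phi(t \mp \tau, r + \tau) \pm \int_0^\tau G(t \mp y, r + y) \, dy
\end{align}
as distributions in $r > 0$. To see this, pair $L_\pm \phi(t \mp y)$ with $\psi(\cdot - y)$, where $\psi \in C_0^\infty(0,\infty)$, and differentiate in $y$. These characteristics move away from the origin, so no boundary term appears.

\begin{lem}\label{rad}
Let $u$ be as in Theorem \ref{main}. There are radial free waves $v_+$ and $v_-$ such that
\begin{align}\label{radest}
\| L_\pm (u - v_\pm)(t) \|_{L^2(R,\infty)} \lesssim R^{s-1} \qquad (0 \leq t < T_+, \ R > 0).
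\end{align}
\end{lem}

\begin{proof}
For $T \in [0,T_+)$, let $v^T$ be the free wave with the same data as $u$ at time $T$, and put $\phi = u - v^T$. Then $\| \vec \phi(t) \|_{\HH^s} \leq 2A$ and $\Box \phi = -\mu F(u)$. Since $ap = a+2$ and $k - a = s - \frac12$, the function $G$ in \eqref{G} obeys
\begin{align*}
|G| \lesssim r^{s - \frac52} \left( |r^a u|^p + |r^a \phi| \right).
\end{align*}
Thus $\| G(t) \|_{L^2(R,\infty)} \lesssim R^{s-2}$, by \eqref{radsob} with $b = 2p$ and $b = 2$.

Apply \eqref{char} with $\tau = |t - T|$, using the upper sign if $t \geq T$ and the lower sign if $t \leq T$. Since $\vec \phi(T) = 0$ and $s < 1$, for this sign we get
\begin{align*}
\| L_\pm (u - v^T)(t) \|_{L^2(R,\infty)} \lesssim \int_0^\infty (R+y)^{s-2} \, dy \lesssim R^{s-1},
\end{align*}
uniformly in $T$. Take $v_+ = v^0$. For $v_-$, take the free wave whose data are a weak limit of $\vec v^{\,T}(0)$ in $\HH^s$ along a sequence $T \to T_+$. Then $\vec v^{\,T}(t) \rightharpoonup \vec v_-(t)$ for every $t$, and the bound passes to the limit.
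\end{proof}

\subsection{Proof of Proposition \ref{limit}}

We first show that the $X$ norm can be large only if the solution concentrates on an annulus.

\begin{lem}\label{small}
There is $\epsilon = \epsilon(A) > 0$ with the following property. Let $u$ be a radial solution on a compact interval $J$ with $\sup_J \| \vec u \|_{\HH^s} \leq A$. If $\| u(t) \|_{L^\ell(\Omega_R)} \leq \epsilon$ for all $t \in J$ and $0 < R < |J|$, then $\| u \|_{X(J)} \leq C(A)$.
\end{lem}

\begin{proof}
By scaling, assume $|J| = 1$. Since $a\ell = d$ and $aq = d+1$, \eqref{radsob} gives, for $t \in J$,
\begin{align*}
\int_{|x|<1} |u|^\ell \, dx \leq \epsilon^{\ell-2} \sum_{R \in 2^\Z} \| u \|_{L^\ell(\Omega_R)}^2 \lesssim \epsilon^{\ell-2}, \qquad
\int_{|x|>1} |u|^q \, dx \simeq \int_1^\infty |r^a u|^q \frac{dr}{r^2} \lesssim 1.
\end{align*}
We have $\frac2m + \frac{q-2}{\ell} = 1$, so H\"older's inequality gives $\int_{|x|<1} |u|^q \, dx \lesssim \epsilon^\theta \| u \|_{L^m}^2$ with $\theta = (q-2)(\ell-2)/\ell > 0$. Therefore
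\begin{align*}
\| u \|_{S(J')}^q \lesssim \epsilon^\theta \| u \|_{X(J')}^2 + \epsilon
\end{align*}
for every interval $J' \subset J$ of length at most $\epsilon$. If $\epsilon$ is small, this and \eqref{X} show that $\| u \|_{X(J')} \leq 3C_0 A$ implies $\| u \|_{X(J')} \leq 2C_0 A$. By continuity in the endpoints of $J'$, the latter bound holds for all such $J'$. Now cover $J$ by $\lceil 1/\epsilon \rceil$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
\emph{Step 1: choice of times and scales.} Call $(t,R)$ a \emph{concentration point} if $\| u(t) \|_{L^\ell(\Omega_R)} > \epsilon$. For an interval $J \subset [0,T_+)$, let
\begin{align*}
\lambda(J) = \inf \{ R : (t,R) \text{ is a concentration point for some } t \in J \} \in [0,\infty].
\end{align*}
If $J$ is compact, then $u(J)$ is compact in $L^\ell$, so $\lambda(J) > 0$. We define intervals $J_n$ and a sign $\iota$ as follows.
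\begin{itemize}
\item[(a)] Suppose $\lambda([0,T_+)) = 0$. Put $J_n = [0,T_n]$ with $T_n \uparrow T_+$, and $\iota = -1$. Then $\lambda(J_n) \to 0$.
\item[(b)] Suppose $\lambda([0,T_+)) > 0$. Since $\| u \|_{S([T,T_+))} = \infty$ for every $T \in [0,T_+)$, Lemma \ref{small} shows that $T_+ = \infty$ and that $\lambda([n,\infty)) < \infty$ for all $n$. Put $J_n = [n,\infty)$ and $\iota = 1$.
\end{itemize}
In both cases, for large $n$ we can choose a concentration point $(t_n,\lambda_n)$ with $t_n \in J_n$ and $\lambda_n < 2\lambda(J_n)$. Define
\begin{align}\label{rescale}
u_n(t,x) = \lambda_n^a \, u(t_n + \iota \lambda_n t, \lambda_n x).
\end{align}

Fix $T > 0$, and let $I_n = t_n + \iota \lambda_n [0,T]$. For large $n$ we have $I_n \subset J_n$. This is clear in case (b). In case (a) it holds because $\lambda_n \to 0$, which forces $t_n \to T_+$. So $u_n$ is a solution on $[0,T]$, bounded by $A$ in $\HH^s$, and
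\begin{align*}
\| u_n(0) \|_{L^\ell(\Omega_1)} > \epsilon, \qquad \| u_n(t) \|_{L^\ell(\Omega_R)} \leq \epsilon \quad (0 \leq t \leq T, \ R \leq \tfrac12).
\end{align*}
By Lemma \ref{small}, $\| u_n \|_{X(J)} \leq C(A)$ for every interval $J \subset [0,T]$ of length $\frac12$.

\emph{Step 2: the limit.} By the Rellich and Arzel\`a--Ascoli theorems, we can pass to a subsequence such that $u_n \to U$ in $C([0,T];L^2_{\mathrm{loc}})$ for every $T$, and $\vec u_n(0)$ converges weakly in $\HH^s$. The sequence $u_n$ is bounded in $S([0,T])$ and $q > p$, so $F(u_n) \rightharpoonup F(U)$ in $L^{q/p}([0,T] \times \R^d)$. By \eqref{chain}, it follows that $|D|^{s-\frac12} F(u_n) \rightharpoonup |D|^{s-\frac12} F(U)$ in $N([0,T])$.

Using \eqref{str}, we may now pass to the weak limit in the Duhamel formula. Hence $U$ is a radial solution on $[0,\infty)$, and $\vec u_n(t) \rightharpoonup \vec U(t)$ for each $t$. Lower semicontinuity of norms gives \eqref{U1}. The compactness in Lemma \ref{sob} gives $\| U(0) \|_{L^\ell(\Omega_1)} \geq \epsilon$.

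\emph{Step 3: the free waves disappear.} Let $v_{\pm,n}$ be obtained from the free waves of Lemma \ref{rad} by the rescaling \eqref{rescale}. We have $v_\pm \in S(\R)$, and either $|I_n| \to 0$ or $I_n \subset [n,\infty)$. Therefore
\begin{align*}
\| v_{\pm,n} \|_{S([0,T])} = \| v_\pm \|_{S(I_n)} \to 0,
\end{align*}
and $u_n - v_{\pm,n} \to U$ in the sense of distributions. The estimates \eqref{radest} are invariant under scaling and time translation, and time reversal replaces $L_\pm$ by $-L_\mp$. Letting $n \to \infty$ in them gives \eqref{U2}, with both signs, for almost every $t$. Since $\vec U$ is continuous, \eqref{U2} holds for every $t$.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}

By \eqref{radsob} with $b = 2$ and $b = p+1$,
\begin{align*}
\int_{|x|>R} \frac{|U|^2}{|x|^2} + |U|^{p+1} \, dx \simeq \int_R^\infty r^{2s-2} \left( |r^a U|^2 + |r^a U|^{p+1} \right) \frac{dr}{r} \lesssim R^{2s-2}.
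\end{align*}
The rest of \eqref{tail} follows from \eqref{U2} and the identities
\begin{align}\label{null}
2 r^k \partial_t U = L_+ U + L_- U, \qquad 2 r^k \partial_r U = L_+ U - L_- U - 2k r^{k-1} U.
\end{align}
By \eqref{tail} and Cauchy--Schwarz, $\int_R^\infty |\partial_r U| \, dr \lesssim R^{s-1} R^{1-d/2} = R^{-a}$. As $U(t) \in L^\ell$, this gives $|U| \lesssim r^{-a}$.

It remains to treat the origin. The pointwise bound implies $|F(U)| \lesssim r^{-2} |U|$, so for $\phi = U$ the function $G$ in \eqref{G} satisfies $|G| \lesssim r^{k-2} |U|$. Let $J = [j,j+1]$ and $J' = [j-1,j+2]$. Since $s \leq 1 \leq s + \frac12$, we have $r^{-1} \leq r^{-s} + r^{-s-\frac12}$. Hence \eqref{U1} and \eqref{radsob} give
\begin{align}\label{rG}
\| rG \|_{L^2(J' \times (0,\infty))} \lesssim \| |x|^{-1} U \|_{L^2(J' \times \R^d)} \lesssim 1.
\end{align}
Formula \eqref{char} with $\tau = 1$ shows that, for almost every $r > 0$,
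\begin{align*}
\| L_\pm U(\cdot,r) \|_{L^2(J)} \leq \| L_\pm U(\cdot,r+1) \|_{L^2(J')} + \int_r^\infty \| G(\cdot,\rho) \|_{L^2(J')} \, d\rho.
\end{align*}
Take the $L^2$ norm in $r \in (0,\infty)$. The first term on the right is $O(1)$ by \eqref{U2}. So is the second, by \eqref{rG} and Hardy's inequality $\| \int_r^\infty g \|_{L^2(0,\infty)} \leq 2 \| r g \|_{L^2(0,\infty)}$. In view of \eqref{null} and \eqref{rG},
\begin{align*}
\int_J \int_{\R^d \setminus \{0\}} |\nabla_{t,x} U|^2 \, dx \, dt \lesssim 1.
\end{align*}
Thus, for almost every $t \in J$, the distribution $\nabla_{t,x} U(t) \in H^{-1/2}$ agrees with an $L^2$ function away from the origin. No nonzero element of $H^{-1/2}$ is supported at a point, so $\vec U(t) \in \HH^1$. This proves \eqref{avg}, and Lemma \ref{persist} gives $\vec U \in C([0,\infty);\HH^1)$. \qed

\section{Vanishing of the Limit Via a Virial Identity}

We show that the $\HH^1$ norm of the limit tends to zero along a sequence of times, and then that this forces $U = 0$.

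\subsection{Decay along a sequence of times}

\begin{ppn}\label{virial}
If $U$ is as in Proposition \ref{energy}, then $\liminf_{t \to \infty} e(t) = 0$.
\end{ppn}

\begin{proof}
Let $c = \frac{d}{p+1}$ and $\alpha = \frac d2 - c = \frac{d}{d+2-2s}$. Since $s < 1$, we have $0 < \alpha < 1$. For radial $\chi \in C_0^\infty(\R^d \setminus \{0\})$, integration by parts gives
\begin{align}\label{vir}
\begin{split}
\frac{d}{dt} \int \chi \, (r \partial_r U + cU) \, \partial_t U \, dx
={}& - \int \chi \left( \alpha |\partial_t U|^2 + (1-\alpha) |\nabla U|^2 \right) dx \\
& - \int r \partial_r \chi \left( \frac12 |\nabla_{t,x} U|^2 + c \, \frac{U \partial_r U}{r} - \frac{\mu}{p+1} |U|^{p+1} \right) dx.
\end{split}
\end{align}
The term $\mu \big( \frac{d}{p+1} - c \big) \int \chi |U|^{p+1} \, dx$ has dropped out by the choice of $c$. The computation is justified by mollification, since $\vec U \in C([0,\infty);\HH^1)$ and $\Box U$ is bounded near the support of $\chi$.

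Fix a radial $\varphi \in C_0^\infty(\R^d)$ with $0 \leq \varphi \leq 1$ and $\varphi = 1$ on the unit ball. Take $\chi = \varphi(\cdot/R) - \varphi(\cdot/\rho)$, integrate \eqref{vir} over $[0,T]$, and let $\rho \to 0$. By dominated convergence, the integrated identity holds for $\chi = \varphi(\cdot/R)$. For this $\chi$, the integral on the left of \eqref{vir} is $O(R e(t))$ by Hardy's inequality. By \eqref{tail}, the right side is at most $-\min(\alpha,1-\alpha) \, e(t) + C R^{2s-2}$. Hence
\begin{align*}
\frac1T \int_0^T e(t) \, dt \lesssim \frac RT \big( e(0) + e(T) \big) + R^{2s-2}.
\end{align*}
By \eqref{avg}, there are times $T \to \infty$ at which $e(T) \lesssim 1$. Along them, with $R = \sqrt T$, the right side tends to $0$.
\end{proof}

\subsection{Rigidity argument at zero energy}

\begin{ppn}\label{zero}
Let $U$ be a solution on $[0,\infty)$ with $\vec U \in C([0,\infty);\HH^1)$ and $\sup_t \| \vec U(t) \|_{\HH^s} \leq A$. If $\liminf_{t \to \infty} e(t) = 0$, then $U = 0$.
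\end{ppn}

\begin{proof}
By \eqref{pot} we have $|E(\vec U(t))| \lesssim e(t)$, so the conserved energy is $0$. This settles the case $\mu = 1$. Suppose that $\mu = -1$ and $U \neq 0$. By uniqueness, $e(t) > 0$ for all $t$. Since
\begin{align}\label{E0}
\frac{p+1}{2} \, e(t) = \int |U(t)|^{p+1} \, dx,
\end{align}
\eqref{pot} gives $\| U(t) \|_{\dot H^s} \geq c_0$ for some $c_0 = c_0(d,p) > 0$.

The function $U(t)$ need not lie in $L^2$, so we subtract a fixed low frequency function from it. Let $\delta > 0$ be small; all constants below are independent of $\delta$. The hypotheses are invariant under scaling. We may therefore assume that the part $h$ of $U(0)$ with frequencies $|\xi| \leq 1$ satisfies $\| h \|_{\dot H^s} \leq \delta$. Then $\| \nabla h \|_{L^2} \leq \delta$ and $\| U(0) - h \|_{L^2} \leq A$. Because $\partial_t U \in C([0,\infty);L^2)$, the quantity
\begin{align*}
z(t) = \| U(t) - h \|_{L^2}
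\end{align*}
is finite for all $t$. By interpolation, $c_0 \leq \delta + z^{1-s} (\sqrt e + \delta)^s$. Hence there is $\kappa = \kappa(A) > 0$ such that, for small $\delta$, the function $z$ never vanishes and
\begin{align}\label{low}
z(t) \leq 2A \implies \sqrt{e(t)} \geq \kappa.
\end{align}

We have $zz' = \la U - h, \partial_t U \ra$, so $|z'| \leq \| \partial_t U \|_{L^2} \leq \sqrt e$. By \eqref{pot}, $\partial_t^2 U = \Delta U + F(U)$ is continuous in $\dot H^{-1}$, with norm $O(\sqrt e)$. Thus $z \in C^2$, and \eqref{E0} gives
\begin{align*}
z z'' = \| \partial_t U \|_{L^2}^2 - (z')^2 - \| \nabla U \|_{L^2}^2 + \int |U|^{p+1} \, dx - \la h, \partial_t^2 U \ra \geq \frac{p-1}{2} \, e - C \delta \sqrt e.
\end{align*}
So there is $C_1 = C_1(A)$ such that
\begin{align}\label{convex}
\sqrt{e(t)} \geq C_1 \delta \implies z(t) z''(t) \geq \frac{p-1}{4} \, e(t).
\end{align}

Put $\gamma = \frac{(p-1)\kappa^2}{8A}$, and take $\delta$ so small that $C_1 \delta < \min(\kappa, \sqrt{2A\gamma})$. By \eqref{low} and \eqref{convex}, $z'' \geq \gamma$ as long as $z \leq 2A$. Hence $z$ reaches the value $2A$ at a first time $t_1 > 0$. Taylor's formula at $t_1$ gives $A \geq z(0) \geq 2A - t_1 z'(t_1) + \gamma t_1^2/2$, so
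\begin{align*}
z'(t_1) \geq \frac{A}{t_1} + \frac{\gamma t_1}{2} \geq \sqrt{2A\gamma} > C_1 \delta.
\end{align*}
Since $\sqrt e \geq z'$, \eqref{convex} shows that $z'' > 0$ whenever $z' \geq C_1 \delta$. Therefore $z'$ increases on $[t_1,\infty)$, and $e \geq (z')^2 \geq 2A\gamma$ there. This contradicts $\liminf_{t \to \infty} e(t) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\| u \|_{S([0,T_+))} = \infty$, and let $U \neq 0$ be the solution given by Proposition \ref{limit}. By Propositions \ref{energy} and \ref{virial}, it satisfies the hypotheses of Proposition \ref{zero}, which is impossible. Hence $\| u \|_{S([0,T_+))} < \infty$. By Proposition \ref{lwp}, $T_+ = \infty$ and $u$ scatters as $t \to +\infty$. The limiting free wave is radial because $u$ is. Applying the same argument to $u(-t,x)$ completes the proof.
\end{proof}

\end{document}
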